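# Front propagation in networks of fast diffusion and in strong periodic flows: an exponential waiting time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a reaction-diffusion equation of ignition type in the plane. It is coupled either to a periodic network of lines with large diffusivity, or to a strong periodic incompressible flow with a Morse stream function. Both mechanisms make fronts much faster. We prove that a localised flame profits from this only after an exponentially long time. Let $\sigma$ be the square root of the determinant of the effective diffusivity. A flame that is able to survive stays in the cells where it was lit until time $\exp((\kappa+o(1))\sigma)$, and then invades the plane abruptly. The constant $\kappa$ is given by a stationary problem in these cells. On a network of diffusivity $D$, the wait is exponential in $D$ and the subsequent speed is of order $\sqrt D$. In a flow of amplitude $A$, the wait is exponential in $\sqrt A$ if the flow is cellular, and in $A$ if it has open channels. For flows, the invasion statement excludes a countable set of reaction rates.

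## 1 Introduction, statement of the problem

### 1.1 Models and question

Throughout, $f$ is an ignition nonlinearity: it is Lipschitz on $\mathbb R$, positive on $(\theta,1)$ and zero elsewhere, with $0<\theta<1$.

Our first model is the road-field system on a network. Let $\mathcal R\subset\mathbb R^2$ be a connected, locally finite, $\mathbb Z^2$-periodic planar graph with straight edges, the *roads*. We assume that the components of its complement, the *cells*, are bounded Lipschitz polygons. The square grid is the basic example. Given $d,\mu,D>0$, consider

$$
\begin{cases}
u_t-Du_{ss}=(v^+-\mu u)+(v^--\mu u)&\text{on each road},\\
v_t-d\Delta v=f(v)&\text{in each cell }\omega,\\
d\,\partial_\nu v=\mu u-v&\text{on }\partial\omega .
\end{cases}\tag{1.1}
$$

Here $s$ is arc length, $\nu$ is the outer normal, and $v^\pm$ are the traces on the two sides of a road. At the vertices, $u$ is continuous and satisfies Kirchhoff's condition.

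Our second model is the classical equation for a flame in a flow,

$$
T_t+A\,b\cdot\nabla T=\Delta T+f(T)\quad\text{in }\mathbb R^2,\qquad b=(-\partial_2H,\partial_1H).\tag{1.2}
$$

The stream function $H$ is smooth and $\mathbb Z^2$-periodic, and its critical points are nondegenerate.

We ask the same question for both models. A flame is lit in a fixed bounded region, and $D$ or $A$ is large. How long does it take for the fast invasion to begin?

### 1.2 Motivation

Berestycki, Roquejoffre and Rossi [3] introduced the road-field system to describe invasions along transport routes. For one road and a Fisher-KPP reaction, they found a speed of order $\sqrt D$. Dietrich [5] obtained the same law for ignition waves in a strip.

Dietrich and Roquejoffre [6] then studied the Cauchy problem in a wide strip. They showed that an initial datum whose size does not depend on $D$ is enough to reach the fast regime. The time this takes is at least $D^{1/7-o(1)}$, and at most slightly more than $D^{1/2}$. They contrasted this with flows, where a faster front usually comes with easier quenching.

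Flows with large cells seem to offer the same advantage. Fannjiang, Kiselev and Ryzhik [7, Theorem 1.1] considered such a flow in a strip with periodic boundary conditions. They proved that a flame filling one cell eventually invades everything, whatever the amplitude. Their argument goes through a stationary limit and gives no estimate of the time involved.

These results suggest that speed-up may cost almost nothing. We show that in the plane, once the fast medium surrounds the flame, it costs an exponential delay, and we compute the exponent.

### 1.3 The expected scenario

The following argument is heuristic. The roads, or the unbounded streamlines, carry heat away very efficiently. Near the flame they have an almost uniform temperature $U$, which is initially close to $0$. A burning cell survives this cooling but cannot light its neighbours. It settles in a steady state and releases heat at some rate $q(U)$.

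Seen from far away, the cell is a point source in a planar medium of large conductivity $\sigma$. Hence

$$U\approx \frac{q(U)}{4\pi\sigma}\log t .$$

Nothing else can burn until $U$ has climbed to $\theta$. At that moment the region with temperature close to $\theta$ is already very large, and all of it ignites.

## 2 Main results, discussion

### 2.1 A common formulation

For (1.1), set $A=D$, $z=(\mu u,v)$ and $S=\mathcal R$. We view $z$ as a function on the disjoint union $X$ of $\mathcal R$ and the closed cells. The measure on $X$ is $dm=ds/\mu$ on the roads and $dm=dx$ in the cells. Put

$$
\mathcal E_A(z,\zeta)=\frac A\mu\int_{\mathcal R}z_s\zeta_s+\sum_\omega\Big(d\int_\omega\nabla z\cdot\nabla\zeta+\int_{\partial\omega}(z_\omega-z_{\mathcal R})(\zeta_\omega-\zeta_{\mathcal R})\Big).
$$

For (1.2), set $z=T$, $X=\mathbb R^2$ and $dm=dx$. With $J$ the rotation by $\pi/2$, put

$$
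\mathcal E_A(z,\zeta)=\int (I+AHJ)\nabla z\cdot\nabla\zeta=\int\nabla z\cdot\nabla\zeta+A\int (b\cdot\nabla z)\,\zeta .
$$

A *leaf* is a connected component of a level set of $H$ in $\mathbb R^2$. Let $S$ be the union of the unbounded leaves, and call the components of $\mathbb R^2\setminus S$ *cells*. They are bounded (Lemma A.1).

In both cases we call $S$ the *skeleton*. The equation reads $z_t=\mathcal L_Az+f(z)$, where $\mathcal L_A$ is the generator of $\mathcal E_A$ in $L^2(X,m)$ and the reaction is omitted on the roads.

Let $\chi$ be the periodic corrector, so that $\mathcal L_A(x+\chi)=0$. Write $\#$ for integration over one period. We define the symmetric effective diffusivity $\mathbf a=\mathbf a_A$, and the number $\sigma=\sigma_A$, by

$$
\mathbf a\,\xi\cdot\xi=\mathcal E_A^\#\big(\xi\cdot(x+\chi),\,\xi\cdot(x+\chi)\big),\qquad \sigma=\sqrt{\det\mathbf a}.
$$

For a cell $\omega$, let $\mathcal I_\omega=H^1(\omega)$ on a network, and let $\mathcal I_\omega=\{W\in H^1_0(\omega):b\cdot\nabla W=0\}$ in a flow. These functions are extended by zero. If $\zeta\in\mathcal I_\omega$, then $\mathcal E_A(z,\zeta)$ does not depend on $A$, and we denote it by $\mathcal E_\infty(z,\zeta)$. The *cell problem with boundary value* $U\in[0,1]$ is to find $V:\omega\to[0,1]$ with

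$$
V-U\in\mathcal I_\omega,\qquad \mathcal E_\infty(V-U,\zeta)=\int_\omega f(V)\zeta\quad\text{for all }\zeta\in\mathcal I_\omega .\tag{2.1}
$$

On a network this says that $-d\Delta V=f(V)$ in $\omega$ and $d\partial_\nu V+V=U$ on $\partial\omega$. In a flow it is Freidlin's equation averaged over the streamlines [10].

Fix a finite union of cells $E$. A *solution on $E$* solves (2.1) in each cell of $E$, with the same $U$. Let $V_0$ be the largest solution on $E$ for $U=0$, extended by zero. We always assume that $E$ can hold a flame, meaning that $V_0\not\equiv0$. Define

$$
q(U)=\inf\Big\{\int_Ef(V):\ V\ge V_0\text{ is a solution on $E$ with boundary value }U\Big\},
$$

$$
\kappa=4\pi\sup_{0<U\le\theta}\frac{U}{q(U)} .\tag{2.2}
$$

In a flow we must sometimes exclude cells of exactly critical size.

**(N)** In the case of (1.2), the largest solution on $E$ for $U=0$ and the reaction $\beta f$ tends to $V_0$ in $L^1$ as $\beta\uparrow1$. In the case of (1.1), nothing is assumed.

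Among the reactions $rf$, we have $V_0\not\equiv0$ for all large $r$, and (N) holds for all but countably many $r$. This is checked in Section 4.

### 2.2 The waiting time

Let $z$ be the solution with initial datum $z_0$.

**Theorem 2.1.** *We have $0<\kappa<\infty$. For every $\varepsilon>0$, the following statements hold when $A$ is large enough.*

*(a) If $0\le z_0\le\mathbf 1_E$, then $z<\theta$ on $X\setminus E$ for $1\le t\le e^{(\kappa-\varepsilon)\sigma}$.*

*(b) If $V_0\le z_0\le1$ and (N) holds, then $z(t,x)\ge1-\varepsilon$ for $t\ge e^{(\kappa+\varepsilon)\sigma}$ and $|x|\le t\,e^{-\varepsilon\sigma}$.*

Suppose that (N) holds and $V_0\le z_0\le\mathbf 1_E$, for instance $z_0=\mathbf 1_E$. Let $t_A\ge1$ be the first time at which the temperature reaches $\theta$ outside $E$. Then

$$
\boxed{\ \log t_A=(\kappa+o(1))\sqrt{\det\mathbf a_A}\ }
$$

On the logarithmic time scale, the radius of the burning region jumps at $t_A$ from $O(1)$ to at least $e^{(\kappa-o(1))\sigma}$.

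**Remark.** The function $q$ is additive over the cells of $E$. Lighting $n$ translates of a cell instead of one therefore divides $\kappa$ by $n$, wherever they are placed. Also, on a network or in a cellular flow, part (a) applies to every compactly supported datum that vanishes on the roads: take $E$ large.

The next result describes the medium during the wait. For $0<\tau<\kappa$ set

$$\mathcal U(\tau)=\inf\{U\in(0,\theta]:4\pi U>\tau q(U)\}.$$

This function is nondecreasing.

**Theorem 2.2.** *Assume (N) and $V_0\le z_0\le\mathbf 1_E$. If $\mathcal U$ is continuous at $\tau$, then $z(e^{\tau\sigma},\cdot)\to\mathcal U(\tau)$ as $A\to\infty$, uniformly on bounded subsets of $X\setminus E$.*

### 2.3 Waiting time and speed in the two models

Let $\mathbf a_{\mathcal R}$ be the conductivity of the bare network:

$$\mathbf a_{\mathcal R}\xi\cdot\xi=\min_{\psi\text{ periodic}}\int_{\mathcal R}^\#|\partial_s(\xi\cdot x+\psi)|^2\,ds .$$

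For the unit square grid, $\mathbf a_{\mathcal R}=I$.

**Theorem 2.3.** *Consider (1.1) with $V_0\le z_0\le\mathbf 1_E$.*

*(a) We have $\sigma=\mu^{-1}D\sqrt{\det\mathbf a_{\mathcal R}}+O(1)$.*

*(b) For each $\varepsilon>0$ there are $c,C>0$ such that, for all large $D$ and all $t\ge e^{(\kappa+\varepsilon)\sigma}$,*

$$z\ge1-\varepsilon\ \text{ for }|x|\le c\sqrt D\,t,\qquad z\le\varepsilon\ \text{ for }|x|\ge C\sqrt D\,t .$$

*(c) For the reaction $rf$, as $r\to\infty$,*

$$\kappa\longrightarrow\frac{4\pi\theta}{(1-\theta)\sum_{\omega\subset E}|\partial\omega|}.$$

For flows, the behaviour of $\mathbf a_A$ is known from Koralov [14, Theorems 1.1 and 1.2]. If the flow is cellular, that is, if $S$ is a single leaf, then $\mathbf a_A/\sqrt A$ converges. The limit $\mathbf a_0$ is positive definite, as also follows from Lemma A.2. If the flow has open channels along the $x_1$ axis, then $\mathbf a_{11}\asymp A^2$ and $\mathbf a_{22}\asymp1$. Since $\mathbf a\ge I$, this gives $\sigma\asymp A$. Theorem 2.1 thus has the following consequence.

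**Corollary 2.4.** *Consider (1.2), with (N) and $V_0\le z_0\le\mathbf 1_E$. In a cellular flow,*

$$\log t_A\sim\kappa\sqrt{\det\mathbf a_0}\,\sqrt A .$$

*In a flow with open channels along the $x_1$ axis, $\log t_A\asymp A$.*

This should be compared with the speed of pulsating fronts. For $f$ smooth on $[0,1]$ and nonincreasing near $1$, Zlatoš [18] proved that the speed in direction $e$ is comparable to $\sqrt{\mathbf a e\cdot e}$. So the cellular flow that multiplies the speed by $A^{1/4}$ holds back a localised flame for a time $e^{c\sqrt A}$.

### 2.4 Bibliographical study and discussion

Quenching by shear flows was analysed by Constantin, Kiselev and Ryzhik [4] and by Kiselev and Zlatoš [13]. Quenching by small cells was analysed in [7] and [18]. Those papers decide whether a flame survives. The results on speed in [5, 18] concern fronts that are already established.

Theorem 2.1 deals with the time between survival and established propagation. The closest earlier results are the algebraic bounds of [6] for one road in a strip and the qualitative theorem of [7]. We are not aware of an earlier exponential bound for either model. A different network model, with a logistic reaction at the vertices of a one-dimensional lattice, is studied in [9].

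Several ingredients come from earlier work.

- Treating the road as cold and the field as a source that slowly feeds it is the mechanism of [6].
- Subsolutions that are constant on streamlines, and the near constancy of the temperature on the separatrices, are used in [7].
- Berestycki, Kiselev, Novikov and Ryzhik [2] proved $L^\infty$ bounds independent of the drift and justified Freidlin's problem in cellular flows. The planar oscillation argument that we combine with these bounds can be found in [16].
- The boundary layer of width $A^{-1/2}$ is classical [8], as is the Bloch wave approach to homogenisation [1].
- The logarithmic coupling of an inner problem to a planar outer problem is familiar from matched asymptotics [17].

The linear transition from averaging to homogenisation is described in [11, 12]. We need a linear estimate of a different kind, for a localised source and exponentially long times. It is Proposition 3.1, in which the averaged operator and the homogenised logarithm appear together.

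We do not treat cells of exactly critical size in a flow, data supported in open channels, or sets $E$ that grow with $A$. Nor do we address the gap between the two bounds of [6] for a single road.

### 2.5 Organisation of the paper

Section 3 computes the limit of the resolvent, and Section 4 studies the cell problem. The lower and upper bounds on the waiting time are proved in Sections 5 and 6, together with Theorem 2.2. Section 7 proves Theorem 2.3. The appendix contains the geometry of the streamlines and the Floquet computation.

## 3 The linear problem

From now on $A\ge1$, and the constants $c,C>0$ do not depend on $A$. Let $\mathcal E(z)=\mathcal E_1(z,z)$. Then

$$\mathcal E(z)\le\mathcal E_A(z,z),\qquad |\mathcal E_A(z,\zeta)|\le CA\,\mathcal E(z)^{1/2}\mathcal E(\zeta)^{1/2}.$$

In particular $cI\le\mathbf a\le CA^2I$.

The semigroup $P_t=e^{t\mathcal L_A}$ preserves positivity, constants and mass, and it contracts every $L^p$. Weak subsolutions and supersolutions obey the comparison principle, as one sees by testing with the positive part of their difference.

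Poincaré's inequality holds on blocks of periods. Together with the inequalities on single cells and edges, it gives

$$\|z\|_2^2\le Cr^2\mathcal E(z)+Cr^{-2}\|z\|_1^2\qquad\text{for all }r>0 .$$

Nash's argument, applied to $P_t$ and its adjoint, then yields

$$
\|P_tg\|_\infty\le Ct^{-1}\|g\|_1,\qquad \|P_tg\|_\infty\le Ct^{-1/2}\|g\|_2 .\tag{3.1}
$$

Let $R_\lambda=(\lambda-\mathcal L_A)^{-1}$. In the appendix we prove that

$$
cA^{1/4}\le\sigma\le CA^2 .\tag{3.2}
$$

We also construct there a probability measure on a compact subset of $S$. The corresponding average $\langle\cdot\rangle$ is continuous on $H^1_{\rm loc}$ and satisfies

$$
\langle R_\lambda g\rangle=\frac{\log(1/\lambda)}{4\pi\sigma}\int g\,dm+o(1)\qquad\text{as }A\to\infty .\tag{3.3}
$$

The error is uniform for $\lambda$ in any interval $(0,\Lambda]$, and for $g$ bounded in $L^2$ with support in a fixed compact set.

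Next we define the limiting resolvents. For $M\ge0$ and $g$ bounded with compact support, let $G_Mg$ vanish on $S$. In each cell, let it be the function $W\in\mathcal I_\omega$ such that

$$\mathcal E_\infty(W,\zeta)+M\int_\omega W\zeta=\int_\omega g\zeta\qquad\text{for all }\zeta\in\mathcal I_\omega .$$

Write $G=G_0$. The space $\mathcal I_\omega$ is stable under the truncations $W\mapsto(W-k)_+$ for $k\ge0$. Hence $G_M$ preserves positivity, and Stampacchia's method gives

$$
\|G_Mg\|_{L^\infty(\omega)}\le C\|g\|_{L^2(\omega)}.\tag{3.4}
$$

**Proposition 3.1.** *Let $A\to\infty$ along a sequence. Let $\lambda_A>0$ satisfy $\lambda_A\to M\in[0,\infty)$ and $\sigma^{-1}\log(1/\lambda_A)\to\tau\in[0,\infty)$. Let the functions $g_A$ be uniformly bounded, be supported in a fixed compact set, and converge weakly-$*$ to $g$. Set $U=\frac\tau{4\pi}\int g\,dm$. Then*

$$w_A:=R_{\lambda_A}g_A\longrightarrow U+G_Mg\qquad\text{locally uniformly on }X .$$

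*Moreover, $\limsup_A\sup_{|x|\ge R}|w_A|\le|U|$ for some $R$. In particular, the convergence is uniform when $\tau=0$.*

*Proof.* **Step 1: bounds.** By (3.3), $\langle w_A\rangle\to U$. Testing the equation with $w_A$ and using Poincaré's inequality, we find

$$\mathcal E_A(w_A,w_A)\le\int g_Aw_A\,dm\le C\big(|\langle w_A\rangle|+\mathcal E(w_A)^{1/2}\big).$$

Thus $\mathcal E_A(w_A,w_A)\le C$. Also $|\lambda_Aw_A|\le\|g_A\|_\infty$, so that $|\mathcal L_Aw_A|\le C$.

**Step 2: compactness.** On a network, $\int_{\mathcal R}|\partial_sw_A|^2\le C/A$. Hence $w_A\to U$ locally uniformly on $\mathcal R$. In each cell, $w_A$ solves a Robin problem with bounded right-hand side and bounded boundary data. Such solutions are bounded in a Hölder space up to the boundary of a Lipschitz domain [15].

In a flow, the drift term vanishes when the equation is tested with a truncation of $w_A$. Stampacchia's method therefore gives, on every disc $B_r$,

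$$\operatorname{osc}_{B_r}w_A\le\operatorname{osc}_{\partial B_r}w_A+Cr^2 .$$

Fix a centre and $\delta<1$. The energy bound provides a radius $r\in(\delta,\sqrt\delta)$ with $r\int_{\partial B_r}|\nabla w_A|^2\le C/|\log\delta|$. Consequently

$$\operatorname{osc}_{B_\delta}w_A\le C|\log\delta|^{-1/2}+C\delta ,$$

and the functions $w_A$ are equicontinuous.

In both cases a subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a continuous function $w$ with $\mathcal E(w)<\infty$.

**Step 3: identification.** In a flow, $b\cdot\nabla w_A=A^{-1}(\Delta w_A-\mathcal L_Aw_A)$ tends to $0$ in distributions. Hence $b\cdot\nabla w=0$. By Lemma A.1, $w$ is constant on $S$, and the constant is $\langle w\rangle=U$.

So in both cases $w=U$ on $S$, and $w-U\in\mathcal I_\omega$ in each cell. Test the equation for $w_A$ with $\zeta\in\mathcal I_\omega$ and pass to the limit. We have $MU=0$, because $M>0$ forces $\tau=0$. We obtain $w-U=G_Mg$.

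Finally, take $R$ so large that the supports of the $g_A$, and the cells meeting them, lie in $\{|x|<R-1\}$. Then $w_A\to U$ uniformly on $\{R-1\le|x|\le R+1\}$. The maximum principle in $\{|x|>R\}$ gives the last claim. ∎

Two consequences will be used. First, $G_Mg$ is continuous. Second, for fixed $M>0$ and $g$,

$$
R_Mg\to G_Mg\quad\text{in }L^\infty(X)\text{ and in }L^2(X).\tag{3.5}
$$

The $L^2$ convergence follows from the uniform one, since $R_Mg$ is bounded in $L^1$.

## 4 The cell problem

Let $L=\operatorname{Lip}f$. Fix $M>L$ and set $F(s)=f(s)+Ms$. This function is increasing, with Lipschitz constant at most $2M$. In this section all functions are defined on $E$. Let

$$\phi=1-MG_M\mathbf 1_E .$$

The definitions give $G(M\phi)=1-\phi$. They also show that $V$ is a solution with boundary value $U$ if and only if either of the following equivalent identities holds:

$$
V=U+Gf(V),\qquad V=U\phi+G_MF(V).\tag{4.1}
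$$

**Lemma 4.1.** *We have $0<\min_{\overline E}\phi$ and $\phi\le1$. If $g\ge0$, then $G_Mg>0$ wherever $Gg>0$.*

*Proof.* Let $M$ vary in $[0,\infty)$. For $M'$ near $M$, the series $G_{M'}=\sum_{n\ge0}(M-M')^nG_M^{n+1}$ converges in the operator norm of $L^\infty(E)$. For fixed $x$, the numbers $G_Mg(x)$ and $\phi(x)$ are thus analytic functions of $M$.

They are nonnegative; for $\phi$, use $MR_M\mathbf 1_E\le1$ and (3.5). Their derivatives, $-G_M^2g(x)$ and $-G_M\phi(x)$, are nonpositive. If one of these functions vanishes at some $M$, it vanishes on a half-line, and hence also at $M=0$. Since $\phi=1$ when $M=0$, both claims follow. ∎

The map $V\mapsto U\phi+G_MF(V)$ preserves order and sends $[0,1]$-valued functions to $[0,1]$-valued functions. Therefore the sequence

$$
V^{(0)}=\mathbf 1_E,\qquad V^{(n+1)}=G_MF(V^{(n)})\tag{4.2}
$$

decreases to the largest solution $V_0$. We have $V_0\le1-\phi$, so $\max V_0<1$. We also have $\max V_0>\theta$, since otherwise $V_0=Gf(V_0)=0$.

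The same iteration with $U>0$ produces a solution $V\ge V_0$ with boundary value $U$. By (4.1), every such solution satisfies

$$
V\ge V_0+U\phi .\tag{4.3}
$$

If $U\le\theta$, then (3.4) gives $\max V_0-\theta\le\|Gf(V)\|_\infty\le C(\int_Ef(V))^{1/2}$. Hence

$$
c\le\int_Ef(V)\le C\qquad\text{whenever }V\ge V_0\text{ and }0\le U\le\theta .\tag{4.4}
$$

This proves that $0<\kappa<\infty$.

We now check the two claims made after (N). For the reaction $rf$, minimisers of

$$\tfrac12\mathcal E_\infty(V,V)-r\int_\omega\int_0^Vf$$

over $\mathcal I_\omega$ solve (2.1) with $U=0$. The minimum is negative for large $r$, because $\mathcal I_\omega$ contains a function equal to $1$ on an open set (see Lemma A.1 for flows). So $V_0\not\equiv0$ for large $r$. Moreover, $V_0$ is nondecreasing in $r$, because $f\ge0$. The monotone function $r\mapsto\int V_0$ has at most countably many jumps, and (N) holds wherever it is continuous.

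## 5 Lower bound on the waiting time

By comparison, we may take $z_0=\mathbf 1_E$ in this section. We let $A\to\infty$ along an arbitrary sequence and write $z_A$ for the solution.

### 5.1 Bounded times

**Lemma 5.1.** *For every $t_1>1$, we have $z_A\to0$ uniformly on $[1,t_1]\times(X\setminus E)$. Moreover,*

$$\lim_{t\to\infty}\ \limsup_{A\to\infty}\ \|(z_A(t)-V_0)_+\|_2=0 .$$

*Proof.* We have $z_A(t)\le e^{Lt}P_t\mathbf 1_E$. For $N>0$, the function $w=NR_N\mathbf 1_E$ satisfies $P_tw\le e^{Nt}w$. Hence

$$P_t\mathbf 1_E\le P_t|\mathbf 1_E-w|+e^{Nt}w .$$

By (3.5), $w$ tends to $NG_N\mathbf 1_E$, which vanishes outside $E$. As $N\to\infty$, $NG_N\mathbf 1_E\to\mathbf 1_E$ in $L^2$, because $\mathbf 1_\omega$ belongs to the $L^2$ closure of $\mathcal I_\omega$ (Lemma A.1 for flows). Let $A\to\infty$ and then $N\to\infty$. With (3.1), this gives the first claim. It also gives $z_A(t)\to0$ in $L^2(X\setminus E)$ for each $t$.

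Set $\delta_n(t)=\limsup_A\|(z_A(t)-V^{(n)})_+\|_2$, with $V^{(n)}$ from (4.2). We have just shown that $\delta_0\equiv0$. Since $F(z)\le F(V^{(n)})+2M(z-V^{(n)})_+$, Duhamel's formula gives

$$z_A(t)\le e^{-Mt}P_t\mathbf 1_E+R_MF(V^{(n)})+2M\int_0^te^{-M(t-s)}P_{t-s}(z_A(s)-V^{(n)})_+\,ds .$$

By (3.5) and Fatou's lemma,

$$\delta_{n+1}(t)\le Ce^{-Mt}+2M\int_0^te^{-M(t-s)}\delta_n(s)\,ds .$$

By induction, each $\delta_n$ is bounded and tends to $0$ as $t\to\infty$. Since $V^{(n)}\to V_0$ in $L^2$, the lemma follows. ∎

### 5.2 A supersolution for exponentially long times

**Proposition 5.2.** *Let $V\ge V_0$ be a solution on $E$ with boundary value $U\in(0,\theta]$. Let $\tau>0$ satisfy $\tau\int_Ef(V)<4\pi U$. Then, for large $A$, we have $z_A<U$ on $X\setminus E$ for $1\le t\le e^{\tau\sigma}$.*

*Proof.* We first turn $V$ into a strict supersolution of the limiting problem. For $\eta\in(0,U)$, set

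$$U'=U-\eta,\qquad V'=V-\eta\phi,\qquad g=(f(V)+\eta M\phi)\mathbf 1_E,\qquad \tau'=\frac{4\pi U'}{\int g}.$$

Fix $\eta$ so small that $\tau'>\tau$. On $E$ we have $V'=U'+Gg$, and $V'\ge V_0$ by (4.3). By Lemma 4.1, there is $\delta>0$ such that

$$g\ge f(V')+\eta(M-L)\phi\ge f(V')+\delta\quad\text{on }E .$$

Choose $\varepsilon>0$ with $3L\varepsilon\le\delta$ and $3\varepsilon<\eta$. Let $\lambda=e^{-\tau'\sigma}$ and $w_A=R_\lambda g$. By Proposition 3.1, $0\le w_A\le C_1$ for some constant $C_1$. Moreover $w_A\to V'$ uniformly on $E$, and $w_A\le U'+\varepsilon$ on $X\setminus E$ for large $A$.

For $\gamma\in[0,\varepsilon]$, put

$$\overline z_\gamma=w_A+C_1\lambda t+\gamma .$$

Then $(\partial_t-\mathcal L_A)\overline z_\gamma\ge g$. If $t\le e^{\tau\sigma}$ and $A$ is large, then $C_1\lambda t\le\varepsilon$. For such $t$,

$$|\overline z_\gamma-V'|\le3\varepsilon\ \text{ on }E,\qquad \overline z_\gamma\le U'+3\varepsilon<U\le\theta\ \text{ on }X\setminus E .$$

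Hence $f(\overline z_\gamma)\le g$, and $\overline z_\gamma$ is a supersolution up to time $e^{\tau\sigma}$.

It remains to place $z_A$ below it. The function $(z_A-\overline z_0)_+$ is a subsolution for $\partial_t-\mathcal L_A-L$. By (3.1),

$$\sup_X\,(z_A-\overline z_0)(t_1+1)\le C\|(z_A(t_1)-w_A)_+\|_2\le C\|(z_A(t_1)-V_0)_+\|_2+o(1).$$

By Lemma 5.1, we can fix $t_1$ so that the right-hand side is at most $\varepsilon$ for large $A$. Then $z_A\le\overline z_\varepsilon$ for $t_1+1\le t\le e^{\tau\sigma}$. The first part of Lemma 5.1 covers the interval $[1,t_1+1]$. ∎

If $0<\tau<\kappa$, the definition (2.2) provides $U$ and $V$ as in the proposition. This proves Theorem 2.1(a).

## 6 Upper bound on the waiting time

By comparison, we may take $z_0=V_0$ in this section. We assume (N).

### 6.1 The flame survives

**Lemma 6.1.** *Let $\eta>0$. For large $A$ there is a function $\underline z\ge0$, vanishing outside $E$, such that*

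$$V_0-\eta\le\underline z\le V_0,\qquad -\mathcal L_A\underline z\le\mathbf 1_Ef(\underline z)\quad\text{weakly}.$$

*Proof.* On a network, $\underline z=V_0$ will do. Indeed, for $\zeta\ge0$,

$$\mathcal E_A(V_0,\zeta)=\int_Ef(V_0)\zeta-\sum_{\omega\subset E}\int_{\partial\omega}V_0\,\zeta_{\mathcal R}\le\int_Ef(V_0)\zeta .$$

In a flow, let $W\le V_0$ be the largest solution for $U=0$ and the reaction $\beta f$. By (N) and (3.4), we can fix $\beta<1$ with $W\ge V_0-\eta/2$. Set $W'=G_MF(W)$. Then $W\le W'\le V_0$, and

$$W'-W=(1-\beta)G_Mf(W).$$

Since $Gf(W)=W/\beta$, Lemma 4.1 shows that $W'-W\ge c_1>0$ on the compact set $\{W\ge\theta\}$.

We have $W'=Gg$ with $g=f(W)-M(W'-W)$. By (3.2) and Proposition 3.1, $w=R_{1/A}g$ tends to $W'$ uniformly on $X$. Choose $\varepsilon\in(0,\eta/4)$ with $2L\varepsilon\le(M-L)c_1$, and take $A$ so large that $|w-W'|\le\varepsilon$.

We claim that $g\le f(w-\varepsilon)$. Where $W\le\theta$, this holds because $g\le0$. Where $W\ge\theta$,

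$$f(w-\varepsilon)\ge f(W)-L(W'-W)-2L\varepsilon\ge g .$$

The set $\{w>\varepsilon\}$ is contained in $E$, and on it $-\mathcal L_Aw=g-w/A\le f(w-\varepsilon)$. So $\underline z=(w-\varepsilon)_+$ has the required properties. ∎

### 6.2 The limit on the logarithmic time scale

**Proposition 6.2.** *Let $0<\tau<\tau'$, and let $K\supset E$ be a finite union of cells. Every sequence $A\to\infty$ has a subsequence for which there is a function $Z:X\to[0,1]$ with*

$$
Z=U+G(\mathbf 1_Kf(Z)),\qquad U=\frac\tau{4\pi}\int_Kf(Z)>0,\qquad Z\ge V_0 ,\tag{6.1}
$$

*and $z(t,x)\ge Z(x)-o(1)$ uniformly for $t\ge e^{\tau'\sigma}$ and bounded $x$.*

*Proof.* **Step 1: a damped problem.** Take $\underline z$ from Lemma 6.1, with $\eta$ to be chosen in Step 3. Let $\lambda=e^{-\tau\sigma}$, and let $y$ solve

$$y_t=\mathcal L_Ay-\lambda(y-\underline z)+\mathbf 1_Kf(y),\qquad y(0)=\underline z .$$

Since $\underline z$ is a stationary subsolution, $y$ is nondecreasing in time. It is therefore a subsolution of the original equation, and $\underline z\le y\le z\le1$.

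Integration over $X$ gives $\int(y(t)-\underline z)\,dm\le C/\lambda$ for all $t$. Let $N=\lceil A^3/\lambda\rceil$. There is then an integer $j<N$ such that $r=y(j+1)-y(j)$ satisfies

$$0\le r\le1,\qquad \|r\|_1\le CA^{-3}.$$

By (3.2), $N\le e^{\tau'\sigma}$ for large $A$. By (3.1) and (3.2),

$$\|R_\lambda r\|_\infty\le\int_0^\infty e^{-\lambda t}\min\Big(1,\frac{C}{A^3t}\Big)dt\le CA^{-3}(1+\log A+\tau\sigma)\longrightarrow0 .$$

**Step 2: passage to the limit.** The time average $Y=\int_j^{j+1}y\,dt$ satisfies

$$Y=R_\lambda g_A-R_\lambda r,\qquad g_A=\mathbf 1_K\int_j^{j+1}f(y)\,dt+\lambda\underline z .$$

Along a subsequence, $g_A$ converges weakly-$*$ to some $g$. By Proposition 3.1, $Y$ tends locally uniformly to $Z=\frac\tau{4\pi}\int g+Gg$.

For $t\in[j,j+1]$ we have $\|y(t)-Y\|_1\le\|r\|_1$. Hence $g=\mathbf 1_Kf(Z)$, which gives the two identities in (6.1). For $t\ge N$ we have $z(t)\ge y(j+1)\ge Y$, which gives the lower bound on $z$.

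**Step 3: $U>0$ and $Z\ge V_0$.** We know that $Z\ge V_0-\eta$. If $\eta<\max V_0-\theta$, then $\max_EZ\ge\theta$. So either $U\ge\theta/2$, or $\|G(\mathbf 1_Ef(Z))\|_\infty\ge\theta/2$. In both cases, (3.4) and the formula for $U$ give $U\ge c_2>0$, with $c_2$ independent of $\eta$.

The restriction of $Z$ to $E$ is a solution with boundary value $U$. By (4.1), on $E$,

$$Z=U\phi+G_MF(Z)\ge c_2\phi+V_0-2\eta .$$

It suffices to have chosen $2\eta\le c_2\min\phi$. ∎

### 6.3 End of the proof of Theorem 2.1

**Step 1: beyond $\kappa$, the skeleton is above $\theta$.** Let $\kappa<\tau<\tau'$. We claim that there is $c_3>0$ with the following property. If $V\ge V_0$ is a solution on $E$ whose boundary value satisfies $4\pi U\ge\tau\int_Ef(V)$, then $U\ge\theta+c_3$.

Suppose not. Solutions are bounded in $H^1(E)$, so Rellich's theorem provides, in the limit, such a solution with $U\le\theta$. By (4.4), $U>0$. Then $\kappa\ge\tau$, a contradiction.

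**Step 2: the skeleton is close to $1$.** Let $K\supset E$ contain $n$ translates of a fixed cell, and take $Z$ from Proposition 6.2. Step 1 gives $U\ge\theta+c_3$.

Since $\int_Kf(Z)\le4\pi/\tau$, one of the $n$ translates, say $\omega$, satisfies $\int_\omega f(Z)\le C/n$. By (3.4), $|Z-U|\le Cn^{-1/2}$ on $\omega$. Hence $f(U)\le Cn^{-1/2}$. As $f>0$ on $[\theta+c_3,1)$, this forces $U$ to be as close to $1$ as we wish when $n$ is large.

Now $Z\ge U$ everywhere, and the sequence $A\to\infty$ was arbitrary. We conclude that, for every $\tau'>\kappa$ and every bounded set $B$,

$$
\inf\{z(t,x):t\ge e^{\tau'\sigma},\ x\in B\}\longrightarrow1\qquad\text{as }A\to\infty .\tag{6.2}
$$

**Step 3: spreading.** We may assume that $\varepsilon<1-\max V_0$. Let $E'$ be a union of disjoint translates of $E$. It satisfies (N), and we take enough translates that its constant $\kappa'$ is less than $\varepsilon/2$. Let $V_0'$ be its largest solution for $U=0$. Set

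$$T=e^{(\kappa+\varepsilon/2)\sigma},\qquad T'=e^{\varepsilon\sigma/2}.$$

Let $B$ be a bounded set containing all points with $|x|_\infty\le1$ and the sets $E'+k$ for $|k|_\infty\le1$. By (6.2), $z(T)\ge V_0'$ for large $A$. By (6.2) applied to $E'$, any solution starting above $V_0'$ is at least $1-\varepsilon$ on $B$ after time $T'$. From then on it lies above the neighbouring translates of $V_0'$.

By periodicity and induction, $z(t)\ge1-\varepsilon$ on $B+k$ for all $k\in\mathbb Z^2$ and $t\ge T+(|k|_\infty+1)T'$. If $t\ge e^{(\kappa+\varepsilon)\sigma}$ and $|x|\le te^{-\varepsilon\sigma}$, then $T+(|x|+1)T'\le t$ for large $A$. This proves Theorem 2.1(b). ∎

### 6.4 Proof of Theorem 2.2

Proposition 5.2 shows that $\limsup_A\sup_{X\setminus E}z(e^{\tau\sigma})\le\mathcal U(\tau)$.

For the lower bound, let $0<\tau_0<\tau_1<\tau$. Apply Proposition 6.2 to the pair $\tau_1<\tau$, with $K=E$. If the resulting $U$ is at most $\theta$, then

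$$4\pi U=\tau_1\int_Ef(Z)>\tau_0\,q(U).$$

So $U\ge\mathcal U(\tau_0)$ in any case. Since $Z\ge U$, we get $z(e^{\tau\sigma})\ge\mathcal U(\tau_0)-o(1)$ locally uniformly. Now let $\tau_0\uparrow\tau$. ∎

## 7 The fast regime on a network

We prove Theorem 2.3. Let $y=y(x)$ be the harmonic coordinates on $\mathcal R$. Thus $y-x$ is periodic, and $y$ is affine on the edges and satisfies Kirchhoff's condition. We have $\mathbf a_{\mathcal R}=\int_{\mathcal R}^\#y_s\otimes y_s\,ds$. Every smooth function of $y$ also satisfies Kirchhoff's condition.

Given a function $\psi$ on the roads, let $\mathcal H\psi$ be its extension that is harmonic in each cell and satisfies $d\partial_\nu\mathcal H\psi+\mathcal H\psi=\psi$ on the boundary. In $\omega$, this extension lies between the extreme values of $\psi$ on $\partial\omega$. On the roads,

$$\mathcal L_Dz=Dz_{ss}+\mu\sum_\pm(z^\pm-z).$$

### 7.1 The constants

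The corrector minimises the symmetric form $\mathcal E_D^\#$. Dropping the terms coming from the cells gives $\mathbf a\ge\frac D\mu\mathbf a_{\mathcal R}$. The competitor $\mathcal Hy$ gives $\mathbf a\le\frac D\mu\mathbf a_{\mathcal R}+CI$. This proves (a).

For (c), minimise $\frac12\mathcal E_\infty(V,V)+r\int_\omega\int_V^1f$ over $H^1(\omega)$. The minimiser solves (2.1) with $U=0$, so it lies below $V_0$. Its energy is at most that of the constant $1$, which is $|\partial\omega|/2$. As $r\to\infty$, it is thus bounded in $H^1$ and tends to $1$ in $L^2(\omega)$. Its trace then tends to $1$ in $L^2(\partial\omega)$.

Every solution $V\ge V_0$ with boundary value $U$ therefore satisfies

$$r\int_\omega f(V)=\int_{\partial\omega}(V-U)=(1-U)|\partial\omega|+o(1),$$

uniformly in $U$ and $V$. Substituting in (2.2) gives (c).

### 7.2 The speed is at most $C\sqrt D$

For a unit vector $e$, let $\overline z=C_1e^{\Lambda t}\,\mathcal H(e^{-e\cdot y/\sqrt D})$. We have $\mathcal L_D\overline z\le C\overline z$ on the roads and $\mathcal L_D\overline z=0$ in the cells. For $\Lambda$ and $C_1$ large, independently of $D$ and $e$, this is a supersolution lying above $\mathbf 1_E$ at $t=0$. Hence $z\le Ce^{\Lambda t-|x|/\sqrt D}$, which gives the second inequality in (b).

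### 7.3 The speed is at least $c\sqrt D$

We may assume that $\varepsilon<1-\theta$. Choose a smooth nonincreasing function $\Phi$, equal to $1-\varepsilon/2$ on $(-\infty,0]$ and to $-1$ near $+\infty$, such that

$$\Phi''+f(\Phi)\ge3\gamma>0\quad\text{wherever }\Phi\ge-\tfrac12 .$$

To obtain it, bend $\Phi$ slightly downwards while $f(\Phi)$ is bounded away from $0$. Then keep $\Phi''$ equal to a small positive constant until $\Phi$ is below $-1/2$.

Let $\alpha,c\in(0,1)$ be small and $R\ge1$ large. With $|y|_*^2=\mu\,\mathbf a_{\mathcal R}^{-1}y\cdot y$, define

$$\varrho=\frac{\alpha|y|_*}{\sqrt D}-R-ct,\qquad \psi=\Phi(\varrho),\qquad Q=\alpha^2(2\gamma-\Phi''(\varrho)),\qquad B=D\nabla_y^2\psi .$$

These are smooth functions of $(t,y/\sqrt D)$, and $\psi,Q,B$ have bounded derivatives. Moreover,

$$\mathbf a_{\mathcal R}:B=\mu\alpha^2(\Phi''(\varrho)+O(1/R)).$$

In each cell, let $W$ solve $-d\Delta W=1$ with $d\partial_\nu W+W=0$. Then $\int_{\mathcal R}^\#(W^++W^-)\,ds=1$, the area of a period. Let $\ell$ be the length of road per period. The right-hand sides of

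$$\partial_s^2\zeta_{ij}=\frac{(\mathbf a_{\mathcal R})_{ij}}\ell-\partial_sy_i\,\partial_sy_j,\qquad \partial_s^2\zeta_0=\mu\Big(\frac1\ell-W^+-W^-\Big)$$

have mean zero. These equations therefore have periodic solutions on $\mathcal R$ satisfying Kirchhoff's condition. Set

$$\underline z_{\mathcal R}=\psi+\frac1D\Big(\sum_{i,j}\zeta_{ij}B_{ij}+\zeta_0Q\Big),\qquad \underline z_\omega=\mathcal H\underline z_{\mathcal R}+Q_\omega W .$$

Here and below, the subscript $\omega$ on $Q$ or $\psi$ means evaluation at a chosen vertex of $\omega$. The function $\underline z$ satisfies the Kirchhoff and Robin conditions exactly, and $|\partial_t\underline z|\le Cc$.

Let $D\to\infty$ with the other parameters fixed. Uniformly in $(t,x)$, we have on the roads

$$\mathcal L_D\underline z=\frac{\mathbf a_{\mathcal R}:B+\mu Q}\ell+o(1)=\frac{\mu\alpha^2}\ell\big(2\gamma+O(1/R)\big)+o(1).$$

In the cells, $\mathcal L_D\underline z=-Q_\omega$ and $|\underline z-\psi_\omega|\le C\alpha^2+o(1)$. Wherever $\underline z>0$ we thus have $\psi_\omega\ge-1/2$, and

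$$Q_\omega\le\alpha^2(f(\psi_\omega)-\gamma)\le f(\underline z)-\alpha^2(\gamma-C\alpha^2)+o(1).$$

Choose $\alpha$ small, $R$ large, and then $c$ small compared with $\alpha^2\gamma$. For large $D$, the function $\underline z$ is then a subsolution wherever it is positive.

We can also arrange that $\underline z(0)\le1-\varepsilon/4$, that $\underline z(0)<0$ for $|x|\ge C\sqrt D$, and that $\underline z(t)\ge1-\varepsilon$ for $|x|\le c'\sqrt D\,t$, with $c'>0$ independent of $D$.

At time $T=e^{(\kappa+\varepsilon/4)\sigma}$, Theorem 2.1(b) gives $z\ge1-\varepsilon/4$ for $|x|\le e^{\kappa\sigma}$. Hence $z(T+t)\ge\underline z(t)$ for all $t\ge0$. Since $e^{(\kappa+\varepsilon)\sigma}\ge2T$ for large $D$, the first inequality in (b) follows. ∎

## Appendix: the resolvent on the skeleton

We prove (3.2) and (3.3), together with the facts about streamlines used above.

### A.1 Streamlines

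**Lemma A.1.** *Consider (1.2).*

*(i) The set $S$ is closed and nonempty. Each unbounded leaf is invariant under some nonzero $k\in\mathbb Z^2$.*

*(ii) The cells are bounded, and there are finitely many up to translation. For each cell $\omega$, the function $\mathbf 1_\omega$ is an $L^2$ limit of elements of $\mathcal I_\omega$ that equal $1$ on open sets.*

*(iii) A continuous function $w$ with $\nabla w\in L^2(\mathbb R^2)$ and $b\cdot\nabla w=0$ is constant on $S$.*

*Proof.* Since $H$ is a Morse function, its level sets are locally connected and have uniformly bounded length per period. A leaf that meets none of its lattice translates projects injectively to the torus, so its diameter is at most $C$. Any other leaf is invariant under a nonzero lattice vector.

For a bounded leaf $\gamma$, let $\hat\gamma$ be the union of $\gamma$ and the bounded components of its complement. Any two such sets are nested or disjoint, and none meets $S$. In a thin connected collar just outside $\hat\gamma$, the function $H-H(\gamma)$ does not vanish. Hence $\hat\gamma$ lies in the interior of $\hat\gamma'$ for some regular closed streamline $\gamma'$.

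It follows that the union of all the sets $\hat\gamma'$ containing a given bounded leaf is open, connected and bounded. Two such unions coincide or are disjoint, and together they cover $\mathbb R^2\setminus S$. They are therefore the cells, and $S$ is closed. It is nonempty because the plane is connected and unbounded.

Each cell contains an extremum of $H$, so there are finitely many per period. To approximate $\mathbf 1_\omega$, take $\hat\gamma'$ nearly filling $\omega$, and cut off its indicator by a function of $H$ in a thin annulus around $\gamma'$.

In (iii), $w$ is constant on each leaf. Suppose that it takes values $c_1\ne c_2$ on two unbounded leaves. Every large circle meets both, so $\int_{\partial B_r}|\nabla w|^2\ge|c_1-c_2|^2/(2\pi r)$ for large $r$. This contradicts $\nabla w\in L^2$. ∎

### A.2 Transport along the skeleton

**Lemma A.2.** *There are an average $\langle\cdot\rangle$ as in Section 3, a nonzero $k\in\mathbb Z^2$ and a bounded set $B$ such that, for all $z\in H^1_{\rm loc}$ with $\mathcal L_Az\in L^2_{\rm loc}$,*

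$$|\langle z(\cdot+k)\rangle-\langle z\rangle|\le CA^{-1/4}\big(\mathcal E_{A,B}(z,z)^{1/2}+\|\mathcal L_Az\|_{L^2(B)}\big).$$

*Here $\mathcal E_{A,B}$ is the energy in $B$. In a flow, $k$ may be any nonzero lattice vector preserving an unbounded leaf.*

*Proof.* On a network, let $\langle z\rangle$ be the value at a vertex, and apply the Cauchy–Schwarz inequality along a path of roads.

In a flow, take an unbounded leaf $\Gamma=\Gamma+k$, and assume that $H=0$ on $\Gamma$. Let $\varphi_s$ be the flow of $b$. Let $\beta\ge0$ be smooth, with integral $1$ and support in a short interval $(0,s_0)$. For a regular point $p\in\Gamma$, set

$$\langle z\rangle_p=\int\beta(s)\,z(\varphi_s(p))\,ds .$$

We fix one such point and use its average as $\langle\cdot\rangle$.

If $\Gamma$ contains saddles, choose one point on each separatrix, including $p$ and $p+k$. Call two chosen points *linked* if one separatrix enters a saddle that the other leaves. Then $p$ is joined to $p+k$ by a finite chain of links. If $\Gamma$ has no saddle, call $p$ and $p+k$ linked. It is enough to compare the averages at two linked points $p$ and $p'$, with $p'$ downstream.

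On one side of $\Gamma$, say for $0<h<h_0$, the streamline $\{H=h\}$ leads from a transversal through $p$ to a transversal through $p'$ in a time $t(h)$. On this tube of streamlines, use the coordinates $(s,h)$, where $s$ is the flow time. The area element is $ds\,dh$.

Let $\rho\in C_c^\infty(0,1)$ be nonnegative with integral $1$. For $\delta\le h_0$, define

$$\zeta(s,h)=\rho(h/\delta)\int_0^s\big(\beta(s')-\beta(s'-t(h))\big)\,ds' .$$

This function has compact support in the tube. Its second factor is nonconstant only in two fixed flow boxes, at $p$ and $p'$, where its gradient is bounded. The level curves have bounded length, so the coarea formula gives $\|\zeta\|_{H^1}\le C\delta^{-1/2}$.

The integral $\delta^{-1}\int z\,b\cdot\nabla\zeta$ is the difference of two averages of $z$ over boxes of width $\delta$. These differ from $\langle z\rangle_p$ and $\langle z\rangle_{p'}$ by at most $C\delta^{1/2}\|\nabla z\|_{L^2(B)}$. On the other hand, $A\,b\cdot\nabla z=\Delta z-\mathcal L_Az$ gives

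$$\Big|\int z\,b\cdot\nabla\zeta\Big|\le CA^{-1}\delta^{-1/2}\big(\|\nabla z\|_{L^2(B)}+\|\mathcal L_Az\|_{L^2(B)}\big).$$

The total factor is $C(\delta^{1/2}+A^{-1}\delta^{-3/2})$. Take $\delta=h_0A^{-1/2}$. ∎

Applying the lemma to $z=k\cdot(x+\chi)$ gives $\mathbf ak\cdot k\ge cA^{1/2}$. Together with $cI\le\mathbf a\le CA^2I$, this proves (3.2).

### A.3 Proof of (3.3)

Let $w=R_\lambda g$. For $\xi\in[-\pi,\pi]^2$, let $w_\xi(x)=\sum_{n\in\mathbb Z^2}e^{-i\xi\cdot n}w(x+n)$, and define $g_\xi$ in the same way. Then

$$w_\xi(x+n)=e^{i\xi\cdot n}w_\xi(x),\qquad(\lambda-\mathcal L_A)w_\xi=g_\xi,\qquad\langle w\rangle=\frac1{4\pi^2}\int\langle w_\xi\rangle\,d\xi .$$

Fix $\xi$. Write $z=w_\xi$ and $\mathsf e^2=\operatorname{Re}\mathcal E_A^\#(z,z)$, where forms are now sesquilinear and norms are taken over one period. The energy identity, Poincaré's inequality and quasi-periodicity give

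$$
\lambda\|z\|^2+\mathsf e^2\le C\|z\|,\qquad \|z\|\le C(\mathsf e+|\langle z\rangle|),\qquad|\xi|\big(\|z\|+|\langle z\rangle|\big)\le C\mathsf e .\tag{A.1}
$$

In particular $\|\mathcal L_Az\|\le C$.

**1. The case $|\xi|\ge A^{-3}$.** Put $Q(\xi)=|\xi|^2+A^{1/2}|e^{i\xi\cdot k}-1|^2$. By Lemma A.2 and (A.1),

$$Q\,|\langle z\rangle|^2\le C(1+\mathsf e^2)\le C(1+|\langle z\rangle|).$$

Hence $|\langle z\rangle|\le C(Q^{-1/2}+Q^{-1})$.

By dominated convergence, the integral of $Q^{-1/2}$ tends to $0$. So does the integral of $Q^{-1}$ outside a fixed small disc. Inside that disc, $Q\ge c(|\xi|^2+A^{1/2}(\xi\cdot k)^2)$, and polar coordinates give

$$\int_{A^{-3}\le|\xi|\le c}\frac{d\xi}{Q}\le C\log A\int_0^{2\pi}\frac{d\vartheta}{1+A^{1/2}\cos^2\vartheta}\le CA^{-1/4}\log A .$$

These frequencies contribute $o(1)$.

**2. The case $|\xi|\le A^{-3}$.** Let $s^2=\lambda+|\xi|^2$ and $\ell(x)=\xi\cdot x$. Write $z=e^{i\ell}p$ with $p$ periodic, and let $p_0$ be the mean of $p$. By (A.1) and Poincaré's inequality,

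$$
\|p\|\le Cs^{-2},\qquad\|p-p_0\|_{H^1}\le Cs^{-1},\qquad\langle z\rangle=p_0+O(s^{-1}).\tag{A.2}
$$

Let $\tilde\nabla z$ denote the gradient of $z$. On a network, it also includes $z_s$ and the jumps $z_\omega-z_{\mathcal R}$. Then $\mathcal E_A^\#(z,\zeta)=\int^\#a\tilde\nabla z\cdot\overline{\tilde\nabla\zeta}$ for a periodic coefficient $a$ with $|a|\le CA$. Also,

$$\tilde\nabla(e^{i\ell}p)=e^{i\ell}(\tilde\nabla p+ip\tilde\nabla\ell).$$

Let $\psi$ be the adjoint corrector: it is periodic with mean zero, and $\mathcal E_A^\#(\zeta,\ell+\psi)=0$ for all periodic $\zeta$. Then $\|\psi\|_{H^1}\le CA|\xi|$. Using the equations for both correctors, we get $\mathcal E_A^\#(\ell,\ell+\psi)=\mathbf a\xi\cdot\xi$.

We test the equation for $z$ with $\Psi=e^{i\ell}(1+i\psi)$. First,

$$\mathcal E_A^\#(z,\Psi)=\int^\#a(\tilde\nabla p+ip\tilde\nabla\ell)\cdot\big(-i\tilde\nabla(\ell+\psi)-\psi\tilde\nabla\ell\big).$$

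The product of $a\tilde\nabla p$ with $\tilde\nabla(\ell+\psi)$ integrates to zero. By (A.2), the remaining terms give

$$\mathcal E_A^\#(z,\Psi)=p_0\,\mathbf a\xi\cdot\xi+O\big(A^2|\xi|^2\|p-p_0\|_{H^1}+A^2|\xi|^3\|p\|\big)=p_0\,\mathbf a\xi\cdot\xi+O(A^2s).$$

Next, with $m_0$ the measure of one period,

$$\lambda\int^\#z\overline\Psi\,dm=\lambda m_0p_0+O(As),\qquad\int^\#g_\xi\overline\Psi\,dm=\int g\,dm+O(As).$$

Since $\lambda m_0+\mathbf a\xi\cdot\xi\ge cs^2$, we arrive at

$$\langle z\rangle=\frac{\int g\,dm}{\lambda m_0+\mathbf a\xi\cdot\xi}+O\Big(\frac{A^2}{|\xi|}\Big).$$

The error integrates to $O(A^{-1})$ over the disc $\{|\xi|\le A^{-3}\}$. For the main term, substitute $\eta=\mathbf a^{1/2}\xi$. The disc becomes an ellipse lying between the discs of radii $cA^{-3}$ and $CA^{-2}$. Since

$$\int_{|\eta|\le r}\frac{d\eta}{\lambda m_0+|\eta|^2}=\pi\log\Big(1+\frac{r^2}{\lambda m_0}\Big),$$

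we obtain

$$\frac1{4\pi^2}\int_{|\xi|\le A^{-3}}\frac{d\xi}{\lambda m_0+\mathbf a\xi\cdot\xi}=\frac{\log(1/\lambda)+O(\log A)}{4\pi\sigma},$$

uniformly for $\lambda\in(0,\Lambda]$. By (3.2), $\log A=o(\sigma)$. Adding the two ranges of frequencies proves (3.3). ∎
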